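\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\def\R{\mathbb{R}}
\def\G{\mathrm{G}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Spin{\mathrm{Spin}}
\def\su{\mathfrak{su}}
\def\Ric{\mathrm{Ric}}
\def\Cas{\mathrm{Cas}}
\def\Ad{\mathrm{Ad}}
\def\vol{\mathrm{vol}\,}
\def\Hess{\mathrm{Hess}\,}
\def\Mx{\mathrm{Mx}\,}
\def\eps{\varepsilon}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\def\proof{\noindent\textbf{Proof:}\quad}
\def\qed{\quad\hfill\ensuremath{\Box}\medskip}

\begin{document}
\title[Nearly parallel $\G_2$-structures with symmetry]
{Deformations of nearly parallel $\G_2$-structures with non-abelian symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact Einstein $n$-manifold with $\Ric=n-1$ we bound the Casimir operator
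of every semisimple group of isometries by a multiple of the Hodge Laplacian,
with a constant depending only on $n$. It follows that a single finite list of
representations accounts for the infinitesimal deformations of all compact nearly
parallel $\G_2$-manifolds, and that their semisimple symmetry can break in only
finitely many ways. We also solve the nearly parallel equation for an ansatz
containing an arbitrary Riemann surface. In the compact proper case it gives only
squashed $3$-Sasakian metrics and metrics of cohomogeneity at most one. Locally it
gives a further family of cones with holonomy $\Spin(7)$, governed by one scalar
equation of Toda type.
\end{abstract}
\maketitle

\section{Introduction}
A $\G_2$-structure $\sigma$ on a $7$-manifold $M$ is called nearly parallel if
$d\sigma=\tau*\sigma$ with a constant $\tau\neq0$. Its metric is Einstein, with
$\Ric=6$ for $\tau^2=16$, and the cone over it has holonomy in $\Spin(7)$
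\cite{baer,fkms}. If $M$ is compact and simply connected, then either the metric
is Sasaki--Einstein or the holonomy is all of $\Spin(7)$. In the second case the
structure is {\it proper}.

\medskip

The basic question of the deformation theory is whether a proper structure can
move in a non-trivial family. Sasaki--Einstein structures often do
\cite{bgk,coevering}. Alexandrov and Semmelmann \cite{as} described the
infinitesimal deformations of $\sigma$ and of its Einstein metric as eigenforms
of the Laplace operator. On the normal homogeneous examples they compared this
operator with the Casimir operator and found that only components of the adjoint
representation can occur. These do occur on the Aloff--Wallach space $N(1,1)$, but
Nagy and Semmelmann \cite{ns} showed that they are obstructed (cf.\ also
\cite{ds}). We do not settle the basic question here. We prove two restrictions
on deformations in the presence of non-abelian symmetry, neither of which assumes
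homogeneity.

\medskip

The first extends the Casimir argument of \cite{as} to all compact examples. We
show that on every compact Einstein $n$-manifold with $\Ric=n-1$, and for every
compact connected semisimple group $G$ of isometries,
$$
-\Cas^G\;\le\;C(n)\,\Delta
$$
on differential forms of all degrees (Theorem~\ref{casimir}). Hence only finitely
many representations of semisimple groups appear in the deformation spaces of
compact nearly parallel $\G_2$-manifolds (Theorem~\ref{finite}). Moreover, the
part of $G$ which survives a small Einstein deformation has a universally bounded
number of components. For eigenfunctions the finiteness would follow from Cheng's
bound on multiplicities \cite{cheng}, but that bound does not extend to $3$-forms.
Our constants are not effective.

\medskip

What has to be proved is an upper bound for the length of Killing vector fields
(Theorem~\ref{length}). The difficulty is the absence of a lower bound on the
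volume. Nearly parallel $\G_2$-manifolds do collapse, as the Aloff--Wallach
spaces show, and much more singular collapsing families have been announced in
\cite{aikot,zhou}. Our proof borrows from Kapovitch and Wilking \cite{kw} the idea
of rescaling repeatedly until the limit has full dimension, while controlling
flows on all scales. Semisimplicity enters through the fact that a generic
rotation cannot map a non-zero element of a countable subgroup of $\R^3$ back into
that subgroup.

\medskip

The second restriction concerns a natural source of moduli. K\"ahler and
self-dual Einstein metrics with a Killing field are described by equations of Toda
type on the product of an interval and a Riemann surface
\cite{lebrun,przanowski,tod}, and one may try to vary this surface. We set up the
corresponding ansatz for nearly parallel $\G_2$-structures and determine all its
solutions (Theorem~\ref{toda}). Apart from separated solutions there are three
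branches: Sasaki--Einstein metrics, squashed $3$-Sasakian metrics, and a family
with Heisenberg symmetry which I have not found in the literature. Related
reductions of the torsion-free equations are due to Apostolov and Salamon
\cite{aps} and to Fowdar \cite{fowdar}.

\medskip

Section~\ref{prel} collects the results we quote. In Section~\ref{killing} we
estimate Killing fields, and in Section~\ref{defo} we apply the estimate to
deformations. Section~\ref{surface} is independent of these two and treats the
ansatz. In the last section we write down the new family and show that it
contains cones of full holonomy.

\section{Preliminaries}\label{prel}
Let $v^1,v^2,v^3$ be real and $e_1,e_2$ complex $1$-forms, whose real and
imaginary parts together form a coframe. Put
$\omega_1=\frac i2(e_1\wedge\bar e_1+e_2\wedge\bar e_2)$ and
$\omega_2+i\omega_3=e_1\wedge e_2$. Then the coframe is orthonormal for the
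$\G_2$-structure
\begin{equation}\label{model}
\sigma=v^{123}-\sum v^j\wedge\omega_j,\qquad
*\sigma=\tfrac12\omega_1^2-v^{23}\wedge\omega_1-v^{31}\wedge\omega_2-v^{12}\wedge\omega_3 .
\end{equation}
This orientation is opposite to that of \cite{as}, so our $\tau$ is their
$-\tau_0$. If $\sigma$ is nearly parallel, further Killing spinors correspond to
solutions of
\begin{equation}\label{d1}
\nabla f=\tfrac\tau4\,f\lrcorner\,\sigma,\qquad f\in\Omega^1 .
\end{equation}
These have constant length, and a non-zero solution defines, up to scale, a
Sasaki--Einstein structure \cite[Section~4]{as}. We also need the following
consequence of \cite[Section~6]{as}.

\begin{Proposition}\label{asthm}
Let $(M,\sigma)$ be a compact nearly parallel $\G_2$-manifold. The space
$\mathcal E$ of infinitesimal Einstein deformations embeds into the sum of the
eigenspaces of $\Delta$ on $3$-forms for the eigenvalues $\tau^2$, $\tau^2/4$ and
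$\tau^2/2$. The embedding commutes with the automorphisms of $\sigma$.
\end{Proposition}

The infinitesimal deformations of $\sigma$ are the direct sum of a subspace of
$\mathcal E$ and the solutions of \eqref{d1}. The latter do not change the metric.

\medskip

By a {\it limit space} we mean a pointed measured Gromov--Hausdorff limit
$(Z,p,m)$ of complete $n$-manifolds $(N_i,p_i)$ with $\Ric\ge-(n-1)$, carrying the
measures $m_i=\mathrm{vol}/\vol B_1(p_i)$. For a function $f\ge0$ we write
$\Mx f(x)=\sup_{0<r\le1}\fint_{B_r(x)}f$. By volume doubling, $\mathrm{Mx}$ is
locally of weak type $(1,1)$. For a map $u$ to $\R^k$ we denote by $\Gamma$ the
matrix $(\langle\nabla u_a,\nabla u_b\rangle)$ and put
$e(u)=|\Gamma-1|+|\Hess u|^2$. We use the following facts.

\smallskip

(F1) {\it Segment inequality} \cite{cc}. For $r\le1$ and $f\ge0$, the average over
$y,z\in B_r(x)$ of $\inf_\gamma\int_\gamma f$ is at most
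$C(n)\,r\fint_{B_{2r}(x)}f$. Here $\gamma$ runs over the minimal geodesics from $y$
to $z$.

(F2) {\it Splitting maps} \cite{cc,cc2}. Let $\eps>0$. If $\Ric\ge-\delta$ and
$(N,p)$ is $\delta$-close to $(\R^k,0)$, with $\delta=\delta(n,\eps)$, then there
is a harmonic map $u:B_{20}(p)\to\R^k$ with $u(p)=0$, $|\nabla u|\le C(n)$ and
$\fint e(u)\le\eps$, which changes distances by at most $\eps$.

(F3) {\it Product lemma} \cite[Lemma~2.1]{kw}. Suppose that $\Ric_{N_i}\ge-o(1)$.
Let $u_i$ be uniformly Lipschitz harmonic maps to $\R^k$, vanishing at $p_i$ and
defined on balls whose radii tend to infinity. If $\fint_{B_R(p_i)}e(u_i)\to0$ for
every $R$, then a subsequence converges to a product $\R^k\times K$, and $u_i$
converges to the projection.

(F4) {\it Dimension}. For every limit space $Z$ there is an integer
$k=\dim Z\le n$ such that at almost every point all tangent cones are $\R^k$
\cite{cn}. This number is lower semicontinuous under pointed measured convergence
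\cite{kitabeppu}.

(F5) {\it Optimal maps} \cite{grs}. On a limit space, every $W_2$-optimal plan
between compactly supported probability measures $\mu\ll m$ and $\nu$ is induced
by a map.

\smallskip

It follows from (F5) that an isometry $g$ of $Z$ which fixes a set of positive
measure is the identity. Otherwise take $\mu$ concentrated on this set and
$\nu=\frac12(\delta_z+\delta_{gz})$ with $gz\ne z$. Then all plans have the same
cost, and $\mu\otimes\nu$ is not induced by a map.

\section{The length of Killing vector fields}\label{killing}
We first show that a flow which almost commutes with an isometry almost preserves
its displacement. The first step of the proof is a version of
\cite[Lemma~3.7]{kw} for vector fields which need not be divergence free.

\begin{Lemma}\label{flow}
There is $\eps_0(n)>0$ with the following property. Let $Y$ be a vector field with
flow $\Phi_t$ on a compact $n$-manifold with $\Ric\ge-(n-1)$, and let
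$x_t=\Phi_t(x)$ satisfy $\int_0^1\Mx|\nabla Y|(x_t)\,dt\le\eps_0$. Let $g$ be an
isometry with $|g_*Y-Y|\le b$ on all balls $B_1(x_t)$, where $b>0$. If
$r:=d(x,gx)+b\le\frac1{100}$, then $d(x_1,gx_1)\le10\,r$.
\end{Lemma}

\proof
We claim that for all $\rho\le\frac1{100}$ and $s\in[0,1]$ there is a subset
$S\subset B_\rho(x_s)$, of at least half the volume, such that for all
$t\in[0,1]$ the map $\Phi_{t-s}$ sends $S$ into $B_{2\rho}(x_t)$ and has Jacobian
in $[\frac12,2]$ on $S$. For very small $\rho$ this follows by linearizing along
$x_t$, since $|\nabla Y|\le\Mx|\nabla Y|$.

Assume the claim for $\rho/10$ and all $s$. Together with volume doubling it
shows that the volumes of the balls $B_\rho(x_t)$ agree up to a factor $C(n)$. Fix
$s$ and let $S'$ be the set given for $\rho/10$. For $z\in B_\rho(x_s)$ put
$z_t=\Phi_{t-s}(z)$. Let $I(z)\subset[0,1]$ be the largest interval around $s$ on
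which $d(z_t,x_t)\le2\rho$ and the Jacobian at $z$ lies in $[\frac12,2]$. Changing
variables at each time and using (F1), we see that
$$
\int_{I(z)}\Big(|\nabla Y|(z_t)+\frac1\rho\inf_\gamma\int_\gamma|\nabla Y|\Big)dt,
\qquad\gamma\mbox{ minimal from }z_t\mbox{ to }z'_t,
$$
has average at most $C(n)\eps_0$ over $(z,z')\in B_\rho(x_s)\times S'$. So for at
least half of all $z$ there is a $z'$ for which it is at most $2C(n)\eps_0$. The
first term controls the logarithm of the Jacobian. By the first variation formula
the second controls the change of $d(z_t,z'_t)/\rho$. For small $\eps_0$ the
Jacobian therefore stays close to $1$ and $d(z_t,x_t)\le\frac32\rho$ on $I(z)$.
Hence $I(z)=[0,1]$, and the claim follows.

Now let $S$ be the set for $\rho=r$ and $s=0$. Let $[0,T]\subset[0,1]$ be the
largest interval on which $d(x_t,gx_t)\le10r$. For $z,z'\in S$ and $t\le T$ the
points $z_t$ and $gz'_t$ lie in $B_{12r}(x_t)$, and $gz'_t$ has velocity $g_*Y$.
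Thus their distance grows at most at the rate
$b+\inf_\gamma\int_\gamma|\nabla Y|$. Averaging as before we find $z,z'$ with
$d(z_t,gz'_t)\le3r+C(n)\eps_0r$ on $[0,T]$. Then $d(x_t,gx_t)\le8r$ on $[0,T]$, and
so $T=1$.
\qed

Let $G=\SU(2)$, with Haar probability measure $da$, act isometrically on $N$.
Given an $\Ad$-invariant scalar product on $\su(2)$, we identify $\su(2)$ with
$\R^3$ by an orthonormal basis proportional to a fixed one. For $v\in\R^3$ let
$X_v$ be the corresponding Killing field, and put
$$
|X|=\max_{|v|=1}|X_v|,\qquad \delta(x,v)=d(x,\exp(v)x).
$$
Whenever we rescale the metric, we rescale the scalar product by the same factor.
This leaves $|X|$ unchanged.

Consider a sequence of such actions on compact $n$-manifolds $(N_i,p_i)$ with
\begin{equation}\label{basic}
\Ric\ge-(n-1),\qquad |X|\le C,\qquad |[v,w]|\le\eta_i|v||w| .
\end{equation}
Here and below $C$ denotes constants independent of $i$, and $\eta_i$ denotes
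positive sequences tending to zero. The maps $(v,x)\mapsto\exp(v)x$ are uniformly
Lipschitz. By the Campbell--Hausdorff formula a subsequence of them converges to
an isometric action of the abelian group $\R^3$ on a limit space $Z$. The next
definition records what remains of the adjoint action.

\begin{Definition}
{\rm A convergent sequence as in \eqref{basic} is {\it admissible} if the orbits of
$\R^3$ on $Z$ are bounded and if there are probability spaces $\Omega_i$,
measurable sets $S_i\subset\Omega_i\times G$ and measurable maps
$F_i:S_i\to B_C(p_i)$ such that:
\begin{enumerate}
\item $S_i$ has measure at least $1/C$, and the image $\mu_i$ of its measure under
$F_i$ satisfies $\mu_i\le Cm_i$;
\item $|X|\ge1/C$ on $F_i(S_i)$;
\item for $(\omega,a),(\omega,b)\in S_i$ and all $v\in\R^3$,
$$
\delta(F_i(\omega,b),\Ad_bv)\;\le\;C\,\delta(F_i(\omega,a),\Ad_av)+\eta_i|v| .
$$
\end{enumerate}}
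\end{Definition}

Notice that (2) and (3) are invariant under rescaling.

\begin{Lemma}\label{trivial}
For an admissible sequence the action of $\R^3$ on $Z$ is trivial.
\end{Lemma}

\proof
Let $\iota:\R^3\to\mathrm{Isom}(Z)$ be the action. The closure $T$ of its image is
a compact metrizable abelian group. Its characters pull back to functions
$e^{i\langle\xi,v\rangle}$, where $\xi$ ranges over a countable set
$\Lambda\subset\R^3$.

The set of all $(\omega,a,b)$ with $(\omega,a),(\omega,b)\in S_i$ has measure at
least $C^{-2}$ by the Cauchy--Schwarz inequality. We push its measure forward by
$$
(x,y,A)=(F_i(\omega,a),\,F_i(\omega,b),\,\Ad_{ba^{-1}})
$$
and pass to a limit. This gives a non-zero measure $\pi$ on
$Z\times Z\times\SO(3)$. Its second marginal is at most $Cm$, and its third is at
most the Haar measure. On its support we have $\delta(y,Av)\le C\delta(x,v)$ for
all $v$.

Suppose that $(x,y,A)$ lies in the support and that $y$ is not fixed by $T$. Then
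$T/T_y$ has a non-trivial character, given by some $\xi\in\Lambda\setminus\{0\}$.
If $\iota(v_j)\to1$, then $\iota(Av_j)y\to y$ and hence
$e^{i\langle\xi,Av_j\rangle}\to1$. Thus $e^{i\langle\xi,Av\rangle}$ defines a
continuous character of $\iota(\R^3)$, which extends to $T$. This means that
$A^{-1}\xi\in\Lambda$. Since $\Lambda$ is countable, the rotations which satisfy
such a relation form a null set. Hence $y$ is fixed $\pi$-almost everywhere. So
the fixed point set of $T$ has positive measure, and $T$ is trivial by (F5).
\qed

\begin{Proposition}\label{none}
There is no admissible sequence.
\end{Proposition}

\proof
Suppose there is one, and choose it so that $k=\dim Z$ is maximal. We shall
construct another one of larger dimension. The value $k=0$ is allowed throughout.

\smallskip

{\it Step 1: Euclidean coordinates.} We may assume that $\mu_i$ converges to a
measure $fm\neq0$. Choose a Lebesgue point $q$ of $f$ with $f(q)>0$ and with
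tangent cone $\R^k$. Let $\eps>0$ be small. We move the base points so that they
converge to $q$ and rescale by a large factor independent of $i$. Then, for large
$i$, we have $\Ric\ge-\eps$ and a map $u$ as in (F2). Write $B_R=B_R(p_i)$, and
replace $S_i$ by $F_i^{-1}(B_1)$. The sequence remains admissible, and
\begin{equation}\label{density}
\mu_i\;\le\;C_1\,\mu_i(B_1)\,m_i
\end{equation}
with a constant $C_1$ which depends on $f(q)$ but {\it not on} $\eps$. The
constants $C$ may from now on depend on $\eps$.

The functions $X_vu$ are harmonic and bounded by $C|v|$. By the Cheng--Yau
gradient estimate, $|X_vX_vu|\le C|v|^2$ on $B_{19}$. By Lemma~\ref{trivial},
$u\circ\exp(v)-u\to0$ uniformly on $B_{18}$ for $|v|\le1$. Taylor's formula gives
$X_vu\to0$ there, and a second application of the gradient estimate yields
\begin{equation}\label{slow}
|X_vu|+|\nabla(X_vu)|\;\le\;\eta_i|v|\qquad\mbox{on }B_{10}.
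\end{equation}
By \eqref{density} there is, for small $\eps$, a point of $F_i(S_i)$ at which
$|\Gamma-1|\le\frac12$. If $k=n$, then \eqref{slow} contradicts (2) at this point.
Hence $k<n$.

\smallskip

{\it Step 2: Translations.} Let $\chi$ be a cut-off function on matrices, equal to
$1$ for $|\Gamma-1|\le\frac14$ and to $0$ for $|\Gamma-1|\ge\frac12$. For
$c\in\R^k$ with $|c|\le3$ let $Y_c$ be a vector field which on $B_{10}$ equals
$$
\chi(\Gamma)\sum c_a(\Gamma^{-1})_{ab}\nabla u_b .
$$
There we have $|Y_c|\le5$ and $|\nabla Y_c|\le C(n)|\Hess u|$. Since
$[X_v,\nabla u_b]=\nabla(X_vu_b)$, we also have $|[X_v,Y_c]|\le\eta_i|v|$.

Put $h=\Mx e(u)$. The weak type inequality gives
$m_i(B_7\cap\{h>\lambda\})\le C(n)\eps/\lambda$, and therefore
$\int_{B_7}\sqrt h\,dm_i\le C(n)\sqrt\eps$. Let $x_t$, $t\in[0,1]$, be the integral
curve of $Y_c$ starting at $x\in B_1$. It stays in $B_6$. We call $(x,c)$
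{\it good} if
$$
h(x_0)\le\sqrt\eps,\qquad h(x_1)\le\sqrt\eps,\qquad
\int_0^1\sqrt{h(x_t)}\,dt\le\eps^{1/4}.
$$
Until the integral reaches $\eps^{1/4}$, the Jacobian of the flow lies in
$[\frac12,2]$. So the integral stopped at that time has mean at most
$C(n)\sqrt\eps$ over $x$. Consequently, for each $c$, the points $x$ which are not
good have measure at most $C(n)\eps^{1/4}$.

For a good pair $\Gamma$ stays close to $1$ along $x_t$, so that
$u(x_1)=u(x)+c$. Moreover, for large $i$,
\begin{equation}\label{compare}
\delta(x_1,v)\le10\,\delta(x,v)+\eta_i|v|,\qquad
\delta(x,v)\le10\,\delta(x_1,v)+\eta_i|v| .
\end{equation}
Indeed, for $|v|\le1$ the displacement of $\exp(v)$ on $B_{10}$ tends to zero
uniformly, so Lemma~\ref{flow} applies to $\pm Y_c$ with $b=\eta_i|v|$. For
$|v|\ge1$ both left-hand sides are at most $\eta_i|v|$, by the triangle inequality
along the one-parameter group.

Let $w$ be uniformly distributed in the unit ball $B^k\subset\R^k$. To a triple
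$(\omega,w,a)$ with $(\omega,a)\in S_i$ we assign $x=F_i(\omega,a)$ and $c=w-u(x)$.
Let $S'_i$ be the set of triples for which $(x,c)$ is good, and put
$F'_i(\omega,w,a)=x_1$. The distribution of $(x,c)$ is at most
$C(n)\,\mu_i\otimes dc$. By \eqref{density}, $S'_i$ has at least half the measure
of $S_i$ if $\eps$ is small. By the bound on the Jacobian, the image measure under
$F'_i$ is at most $Cm_i$. The inequalities \eqref{compare} give (3) for $F'_i$,
with $\Omega_i\times B^k$ in place of $\Omega_i$, and for $v\to0$ they give (2). In
addition we now have
\begin{equation}\label{level}
u(F'_i(\omega,w,a))=w .
\end{equation}

{\it Step 3: Rescaling.} Let $\vartheta\le C(n)$ be the density of $w$ on $S'_i$,
extended by zero to $\R^k$. Its integral is at least $1/C$. We claim that there is
a point $q_i\in F'_i(S'_i)$ such that $w_i=u(q_i)$ satisfies
\begin{equation}\label{vitali}
\int_{B_r(w_i)}\vartheta\ge r^k/C'\quad(r\le1),\qquad
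m_i\big(B_7\cap u^{-1}B_r(w_i)\big)\le C'r^k\quad(r>0).
\end{equation}
By the Vitali covering lemma, the points violating one of these inequalities have
$\vartheta$-measure at most $C(n)/C'$. So it suffices to take $C'$ large.

Let $s_i$ be the largest value of $d(z,q_i)$ among all $z\in\bar B_{10}$ with
$|u(z)-w_i|\le\frac12d(z,q_i)$. Then $s_i>0$ because $k<n$, and $s_i\le2\eps$ by
(F2). We condition $w$ to lie in $B^k\cap B_{s_i}(w_i)$, take $q_i$ as base point,
and rescale distances by $s_i^{-1}$. By \eqref{level} the values of $F'_i$ now lie
within distance $2$ of $q_i$. The first inequality in \eqref{vitali} bounds the
conditioned measure of $S'_i$ from below. The second gives
$m_i(B_{s_i}(q_i))\le Cs_i^k$. So the new image measure, which is at most
$Cs_i^{-k}m_i$, is bounded by a constant times the new normalized volume. Thus
(1)--(3) hold.

Pass to a limit $(Z_\eps,q)$. The maps $(u-w_i)/s_i$ subconverge to a map $\bar u$,
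which is $\R^3$-invariant by \eqref{slow}. By the choice of $s_i$ we have
$|\bar u(z)|\ge\frac12d(z,q)$ whenever $d(z,q)>1$. Hence the orbit of $q$, and with
it every orbit, is bounded. The new sequence is admissible, and so
$\dim Z_\eps\le k$.

\smallskip

{\it Step 4: The dimension has grown.} Let $\eps\to0$, and choose $i=i(\eps)$ so
that the rescaled manifold is $\eps$-close to $Z_\eps$. Since
$h(q_i)\le\sqrt\eps$ and $s_i\le2\eps$, (F3) applies. Thus a sequence of spaces
$Z_\eps$ converges to some $\R^k\times K$. By the choice of $s_i$ this space has a
point at distance $1$ from the base point whose projection to $\R^k$ has length at
most $\frac12$. So the length space $K$ is not a point, and
$\dim(\R^k\times K)>k$. This contradicts (F4).
\qed

\begin{Theorem}\label{length}
For all $n$ and $D$ there is a constant $C(n,D)$ with the following property. Let
$M$ be a compact $n$-manifold with $-(n-1)\le\Ric\le n-1$ and diameter at most $D$.
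Let $G$ be a compact connected semisimple group of isometries with Killing form
$B$. Then
$$
\sup_M|X|^2\;\le\;-C(n,D)\,B(X,X)\qquad\mbox{for all }X\in\mathfrak g .
$$
\end{Theorem}

\proof
Since $\dim G\le\frac12n(n+1)$, only finitely many Lie algebras $\mathfrak g$
occur, and each of them is spanned by subalgebras isomorphic to $\su(2)$. So it is
enough to consider non-trivial actions of $\SU(2)$. A Killing field satisfies
$\nabla^*\nabla X=\Ric(X)$. Hence Moser iteration gives
$\sup|X|^2\le C(n,D)\fint_M|X|^2$, cf.\ \cite{berard}.

Assume that the theorem fails along a sequence $M_i$. We equip $\su(2)$ with the
invariant scalar product $\fint_{M_i}\langle X_v,X_w\rangle$. Its ratio to $-B$
tends to infinity, so \eqref{basic} holds. The invariant set
$\Omega_i=\{|X|\ge\frac12\}$ occupies a definite fraction of the volume. We give it
the normalized volume and put $S_i=\Omega_i\times G$ and $F_i(x,a)=ax$. Since
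$\delta(ax,\Ad_av)=\delta(x,v)$ and the diameters are bounded, a subsequence is
admissible. This contradicts Proposition~\ref{none}.
\qed

\section{The Casimir operator and deformations}\label{defo}
Let $\Cas^G=\sum L_{X_a}^2$, where $\{X_a\}$ is a $(-B)$-orthonormal basis of
$\mathfrak g$.

\begin{Theorem}\label{casimir}
There is a constant $C(n)$ such that $-\Cas^G\le C(n)\Delta$ holds on the
differential forms of every compact Einstein $n$-manifold with $\Ric=n-1$, for
every compact connected semisimple group $G$ of isometries.
\end{Theorem}

\proof
The diameter is at most $\pi$, so Theorem~\ref{length} applies. The group $G$ acts
trivially on harmonic forms. An eigenspace of $\Delta$ with eigenvalue $\lambda>0$
is the orthogonal sum of its closed and its coclosed part, and both are
$G$-invariant. By Cartan's formula
$$
(L_X\gamma,\gamma')=(X\lrcorner\,d\gamma,\gamma')+(X\lrcorner\,\gamma,d^*\gamma').
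$$
If $\gamma$ and $\gamma'$ lie in the same part, one of the two terms vanishes. The
other is bounded by $\sqrt\lambda\,\sup|X|\,\|\gamma\|\,\|\gamma'\|$. Hence the norm
of $L_X$ on the eigenspace is at most $\sqrt\lambda\,\sup|X|$. It remains to square
and to sum over the basis.
\qed

\begin{Theorem}\label{finite}
There are a finite list of pairs $(G,V)$ and a number $N$ with the following
properties. Let $(M,\sigma,g)$ be a compact nearly parallel $\G_2$-manifold, and let
$G$ be a compact connected semisimple group of automorphisms.
\begin{enumerate}
\item For every irreducible summand $V$ of the space $\mathcal E$ of infinitesimal
Einstein deformations, the pair $(G,V)$ is on the list.
\item Let $g'$ be an Einstein metric of the same volume as $g$, lying in the Ebin
slice through $g$ and sufficiently close to $g$. Then the subgroup of $G$ which
preserves $g'$ has at most $N$ components.
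\end{enumerate}
\end{Theorem}

\proof
We normalize $\tau^2=16$. By Proposition~\ref{asthm} and Theorem~\ref{casimir},
$-\Cas^G\le16\,C(7)$ on $\mathcal E$. There are finitely many compact connected
semisimple groups of dimension at most $28$. By Freudenthal's formula each has
finitely many irreducible representations $V_1,\dots,V_l$ satisfying this bound.
This proves (1).

By Koiso's theorem \cite[Theorem~12.49]{besse}, the metrics $g'$ lie in a
finite-dimensional submanifold of the slice with tangent space $\mathcal E$. So the
$L^2$-projection onto $\mathcal E$, which is $G$-equivariant, is injective on them.
The stabilizer of $g'$ is therefore the stabilizer of a vector in $\mathcal E$. This
group depends only on the subspaces of the $V_j$ spanned by the components of the
vector. Hence it is an isotropy group of the fixed representation
$\bigoplus_jV_j^{\oplus\dim V_j}$, which has finitely many orbit types.
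\qed

For example, let $G=\SU(2)$. A small Einstein deformation which is invariant under
a cyclic subgroup of sufficiently large order is then invariant under a circle, and
the required order does not depend on $M$.

\section{Nearly parallel structures over a Riemann surface}\label{surface}
The computations in this section are local. Let $\Sigma$ be a Riemann surface with
coordinate $z=z_1+iz_2$. We write $d_\Sigma$ for the differential along $\Sigma$,
and put $d^cu=u_{z_1}dz_2-u_{z_2}dz_1$ and $\Delta_0u=u_{z_1z_1}+u_{z_2z_2}$. Let $S$
be a second surface, of constant curvature $\kappa$, with metric $|\theta_0|^2$ and
area form $P_0=\frac i2\theta_0\wedge\bar\theta_0$. Then
$d\theta_0=i\rho\wedge\theta_0$ with $d\rho=\kappa P_0$. We add three real
coordinates $t,\xi_1,\xi_2$, and denote $\partial_t$ by a prime.

Given functions $\ell(t)$, $w(t)$, $u(t,z)$ and $W(t,z)>0$, we put
$$
\theta=e^{\ell/2+i\xi_1}\theta_0,\qquad\zeta=e^{u/2}dz,\qquad
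\eta_1=d\xi_1+\rho-\tfrac12d^cu .
$$
Let $\eta_2$ be the sum of $d\xi_2$ and a $1$-form on
$\R_t\times\Sigma\times S$, such that $d\eta_2$ is a constant multiple of $P_0$ plus
a $2$-form on $\R_t\times\Sigma$. Let $\alpha,\beta$ be independent linear
combinations of $\eta_1,\eta_2$ with coefficients depending on $t$.

\begin{Definition}
{\rm A $\G_2$-structure is of {\it Toda type} if it is given by \eqref{model} with
$$
v^1=\alpha,\quad v^2=W^{-1/2}\beta,\quad v^3=W^{1/2}dt,\quad
e_1=\theta+iw\bar\zeta,\quad e_2=W^{1/2}\zeta .
$$}
\end{Definition}

The metric contains the familiar block $W^{-1}\beta^2+W(dt^2+e^u|dz|^2)$. The
structure is preserved by $\partial_{\xi_2}$ and by lifts of the Killing fields of
$S$. For $\kappa>0$ these span $\su(2)\oplus\R$.

Put $P=\frac i2\theta\wedge\bar\theta$, $Q=\frac i2\zeta\wedge\bar\zeta$,
$R_1+iR_2=\theta\wedge\zeta$ and
$$
D=W-w^2,\qquad U=P+wR_1+DQ,\qquad V=R_1-2wQ .
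$$
Then $\omega_1=U$, $\omega_2=W^{1/2}V$ and $\omega_3=W^{1/2}R_2$, so that
\begin{align*}
\sigma&=\alpha\wedge\beta\wedge dt-\alpha\wedge U-\beta\wedge V-W\,dt\wedge R_2,\\
*\sigma&=W\,P\wedge Q+dt\wedge\beta\wedge U-W\,dt\wedge\alpha\wedge V
-\alpha\wedge\beta\wedge R_2 .
\end{align*}
With $L=\ell'$ and $\nu=\frac12(L+u')$ we have
$$
dP=L\,dt\wedge P,\quad dQ=u'dt\wedge Q,\quad
d(R_1+iR_2)=(i\eta_1+\nu\,dt)\wedge(R_1+iR_2).
$$
We write $\eta_1=x\alpha+y\beta$ and
\begin{align*}
d\alpha&=dt\wedge(a_{11}\alpha+a_{12}\beta+\alpha_1)+pP+\tilde pQ,\\
d\beta&=dt\wedge(a_{21}\alpha+a_{22}\beta+\beta_1)+qP+\tilde qQ .
\end{align*}
Here $\alpha_1,\beta_1$ are $t$-dependent $1$-forms on $\Sigma$, while
$x,y,p,q,a_{jk}$ depend only on $t$. The formula for $d\eta_1$ and the
$dt\wedge P$-components of $d^2\alpha=d^2\beta=0$ give
\begin{equation}\label{frame}
\begin{array}{ll}
x'=-xa_{11}-ya_{21},\qquad& y'=-xa_{12}-ya_{22},\\[.5ex]
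p'+Lp=a_{11}p+a_{12}q,\qquad& q'+Lq=a_{21}p+a_{22}q,\\[.5ex]
xp+yq=\kappa e^{-\ell},& x\tilde p+y\tilde q=-\frac12e^{-u}\Delta_0u .
\end{array}
\end{equation}

\begin{Lemma}\label{system}
The equation $d\sigma=\tau*\sigma$ holds if and only if $\alpha_1=0$,
$\beta_1=-d^cW$ and
\begin{gather}
x-wy=-\tau,\qquad a_{11}=q-L,\qquad a_{12}=-p-\tau,\label{s1}\\
\nu=yW+pw-a_{22},\qquad a_{11}w+a_{21}+w'+\nu w=(x+\tau)W,\label{s2}\\
\tilde p=pD+2wa_{22}+2(w'+wu'),\qquad \tilde p=-pD+2wq-\tau W,\label{s3}\\
\tilde q=a_{11}D-2wa_{21}+D'+Du'+2\tau wW .\label{s4}
\end{gather}
\end{Lemma}

\proof
We have $dU=dt\wedge\dot U-w\eta_1\wedge R_2$ and
$dV=dt\wedge\dot V-\eta_1\wedge R_2$, where
$$
\dot U=LP+(w'+\nu w)R_1+(D'+Du')Q,\qquad \dot V=\nu R_1-2(w'+wu')Q .
$$
Hence
\begin{align*}
d\sigma={}&(x-wy)\,\alpha\wedge\beta\wedge R_2+(2wq-pD-\tilde p)\,P\wedge Q\\
&+dt\wedge\alpha\wedge(qP+\tilde qQ-a_{11}U-a_{21}V-\dot U+xWR_1)\\
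&+dt\wedge\beta\wedge(-pP-\tilde pQ-a_{12}U-a_{22}V-\dot V+yWR_1)\\
&+dt\wedge(d_\Sigma W\wedge R_2-\alpha_1\wedge U-\beta_1\wedge V).
\end{align*}
Since $d_\Sigma W\wedge R_2=-d^cW\wedge R_1$, the last line vanishes exactly when
$\alpha_1=0$ and $\beta_1=-d^cW$. Comparing the remaining eight coefficients with
those of $\tau*\sigma$ gives \eqref{s1}--\eqref{s4}.
\qed

\begin{Theorem}\label{toda}
Let $\sigma$ be a nearly parallel $\G_2$-structure of Toda type. Near each point of
a dense open set one of the following holds, up to scale.
\begin{enumerate}
\item The metric is Sasaki--Einstein.
\item The function $W$ does not depend on $z$, the metrics $e^u|dz|^2$ have constant
curvature, and the local Killing fields act with cohomogeneity at most one.
\item The structure is a squashed $3$-Sasakian one.
\item We have $\kappa=0$, and the structure is one of those in
Proposition~\ref{family}.
\end{enumerate}
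\end{Theorem}

\proof
Suppose first that $w=0$ on an interval. Then \eqref{s1}--\eqref{s3} give
$x=-\tau$, $a_{21}=0$, $p=a_{12}=-\tau/2$ and $\tilde p=-\tau W/2$. By
\eqref{frame}, $a_{11}=0$. So the vector field dual to $\alpha$ is a constant
combination of $\partial_{\xi_1}$ and $\partial_{\xi_2}$, and therefore Killing.
Moreover $d\alpha=\frac\tau2\alpha\lrcorner\,\sigma$. Thus $\alpha$ solves
\eqref{d1}, and we are in case (1).

Now let $w\ne0$. The substitution
$$
(\zeta,\beta,dt,W,w)\;\mapsto\;(w\zeta,\,\beta/w,\,w\,dt,\,W/w^2,\,1)
$$
does not change $\sigma$, so we may assume $w=1$. Suppose that $d_\Sigma W=0$ on an
open set. Then $u'$, $\tilde p$ and $\tilde q$ depend only on $t$, and by
\eqref{frame} so does the curvature of $e^u|dz|^2$. The Killing fields of $\Sigma$
then lift as well, and we are in case (2).

It remains to consider $d_\Sigma W\ne0$. Since $u'=2\nu-L$, the two expressions for
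$\tilde p$ agree if and only if
$$
(2p+4y+\tau)W+2(p-q-L-a_{22})=0 .
$$
Both brackets depend only on $t$, so both vanish. With \eqref{s1} and \eqref{s2}
we obtain
\begin{equation}\label{alg}
x=y-\tau,\qquad p=-2y-\tfrac\tau2,\qquad a_{22}=p-q-L,\qquad a_{21}=-2q .
\end{equation}
Put $H=6y-\tau$. By \eqref{frame}, the equation $x'=y'$ means $L=q-H/2$, and then
$$
y'=2yq-\tfrac12xH,\qquad p'=-2Lp-\tau q,\qquad q'=-q(p+q+2L).
$$
The equation $p'=-2y'$ now reads $16yq=H^2$. In particular $y\neq0$, and
$$
y'=\tfrac18H(2y+3\tau),\qquad 16\,\kappa e^{-\ell}=(2y+3\tau)^2 .
$$
Differentiating $q=H^2/(16y)$ and comparing with the equation for $q'$ gives
$$
\frac{H^2(2y+3\tau)(12y+2\tau)}{256\,y^2}\;=\;q'\;=\;
\frac{H^2(2y+3\tau)(10y-\tau)}{256\,y^2}.
$$
Hence $H^2(2y+3\tau)^2=0$.

If $y=\tau/6$, then $q=L=0$ and $\kappa e^{-\ell}=p^2=25\tau^2/36$. The orbits of
$\su(2)$ are the leaves of $\zeta=dt=\beta=0$. They are associative and all have
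the same constant curvature. So the metric is a connection metric on a principal
$\SU(2)$-bundle. In terms of the orthonormal components $e^j$ of the connection
form we have $\sigma=e^{123}-\sum e^j\wedge\varpi_j$, and
$de^j=c\,e^k\wedge e^l+F^j$ for cyclic $(j,k,l)$, with $c$ constant and
$\varpi_j,F^j$ horizontal. The parts of $d\sigma=\tau*\sigma$ of horizontal degree
$2$ and $4$ give $F^j=(c-\tau)\varpi_j$ and $c=5\tau/6$. These are the structure
equations of a squashed $3$-Sasakian structure \cite{fkms}.

If $y=-3\tau/2$, then $\kappa=0$. We scale so that $\tau=6$ and find
\begin{equation}\label{const}
(x,y)=(-15,-9),\quad(p,q)=(15,-25),\quad L=5,\quad
(a_{jk})=\begin{pmatrix}-30&-21\\50&35\end{pmatrix}.
\end{equation}
The equations \eqref{s2}--\eqref{s4} become
\begin{equation}\label{tilde}
u'=-18W-45,\quad\tilde p=-21W-35,\quad\tilde q=W'-18W^2-45W-25,
\end{equation}
and the last equation of \eqref{frame} becomes \eqref{pde} below. By \eqref{const},
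the form $e^{-5t}(10\alpha+7\beta)$ is a constant combination of $\eta_1$ and
$\eta_2$, so we may take it as $\eta_2$. After scaling the flat metric on $S$ we
have $\ell=5t$. This is case (4).
\qed

\begin{Corollary}
Let $M$ be a compact simply connected proper nearly parallel $\G_2$-manifold which
is of Toda type on some open set. Then $M$ is squashed $3$-Sasakian, or its
isometry group acts with cohomogeneity at most one.
\end{Corollary}

\proof
The structure is real analytic. Hence local Killing fields \cite{nomizu} and local
Killing spinors extend to $M$, and so do the identities between them. Case (1) is
excluded since $M$ is proper. In case (4) the translations of $S$ generate a
Heisenberg algebra of Killing fields, which cannot lie in the Lie algebra of a
compact group.
\qed

\section{Examples}
We finally show that case (4) of Theorem~\ref{toda} really occurs.

\begin{Proposition}\label{family}
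Let $u(t,z)$ be a solution of
\begin{equation}\label{pde}
\Delta_0u+(\partial_t-5)(\partial_t+15)\,e^u=0
\end{equation}
with $u'<-45$. Let $\kappa=0$, $\ell=5t$ and $w=1$, and define
$W,\tilde p,\tilde q$ by \eqref{tilde}. Then the form
\begin{equation}\label{curv}
-25P_0+e^{-5t}\big((10\tilde p+7\tilde q)Q-7\,dt\wedge d^cW\big)
\end{equation}
is closed. If we take it as $d\eta_2$ and define $\alpha,\beta$ by
$\eta_1=-15\alpha-9\beta$ and $\eta_2=e^{-5t}(10\alpha+7\beta)$, then
$d\sigma=6*\sigma$.
\end{Proposition}

\proof
Equation \eqref{pde} says that $e^u(15\tilde p+9\tilde q)=\frac12\Delta_0u$. The
$t$-derivative of this function is thus $-9\Delta_0W$. Put
$K=e^u(10\tilde p+7\tilde q)$. From \eqref{tilde} we get
$$
e^{-u}(e^u\tilde p)'=-21W'+378W^2+1575W+1575=-3e^{-u}K .
$$
Since $K=\frac79e^u(15\tilde p+9\tilde q)-\frac53e^u\tilde p$, it follows that
$K'=5K-7\Delta_0W$. This means that \eqref{curv} is closed. Solving for $d\alpha$ and
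$d\beta$ we recover \eqref{const} and \eqref{tilde}, together with $\alpha_1=0$ and
$\beta_1=-d^cW$. Now Lemma~\ref{system} applies.
\qed

By the Cauchy--Kovalevskaya theorem, the analytic solutions of \eqref{pde} depend on
two arbitrary functions on $\Sigma$. An explicit one is
\begin{equation}\label{explicit}
e^u=e^{-15t}-e^{5t},\qquad W=\frac{25e^{20t}-15}{9(1-e^{20t})},\qquad
\tfrac35<e^{20t}<1 .
\end{equation}

\begin{Proposition}
After rescaling to $\Ric=6$, the cone over the metric given by \eqref{explicit} has
holonomy $\Spin(7)$. The same holds for all solutions of \eqref{pde} which are
sufficiently $C^\infty$-close to it near one point.
\end{Proposition}

\proof
Suppose the holonomy algebra is smaller. By the theorems of de Rham and Berger,
either there is a second parallel spinor of the same chirality, so that \eqref{d1}
has a solution $f\ne0$, or the holonomy algebra is $\mathfrak g_2$.

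We may take $\eta_1=d\xi_1$, and $d\eta_2$ has constant coefficients on
$S\times\Sigma$. The translations and rotations of the two planes lift to
infinitesimal automorphisms. They generate a solvable algebra, whose derived
algebra contains the translations and $\partial_{\xi_2}$. This solvable algebra
acts by skew-symmetric maps on the solutions of \eqref{d1}, so the derived algebra
acts trivially. Hence the coefficients of $f$ depend only on $t$ and $\xi_1$.

We have $df=3f\lrcorner\,\sigma$, and so
$d(f(\partial_{\xi_2}))=-3\,\sigma(f,\partial_{\xi_2},\cdot)$. The left-hand side
lies in the span of $\alpha,\beta,dt$. This is an associative plane containing
$\partial_{\xi_2}$. Therefore $f$ lies in it too, say $f=f_1\alpha+f_2\beta+f_3dt$.
The coefficients of $R_2$, $R_1$ and $P$ in $df=3f\lrcorner\,\sigma$ give
$$
f_3=0,\qquad f_1+Wf_2=0,\qquad 18f_1=25f_2 .
$$
Since $W>0$, we obtain $f=0$.

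If the holonomy algebra is $\mathfrak g_2$, the cone has a parallel vector field,
unique up to scale. Its radial component is a non-constant invariant function,
hence a function of $t$, whose Hessian is a multiple of the metric. The level sets
of $t$ are then homothetic under the normal flow. At the origin of
$S\times\Sigma$, however, a unit translation of $S$ has squared length $e^{5t}$,
which increases with $t$. The squared length of $\partial_{\xi_1}$ is
$\frac{49}{225}+\frac4{9W}$, which decreases. This is a contradiction.

The metric is analytic, so $\mathfrak{spin}(7)$ is spanned by finitely many
covariant derivatives of the curvature at one point. This is an open condition.
\qed

\end{document}
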